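# Dividing lines from homogeneous structures: three in arity two, continuum many in arity five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each Fraïssé class in a finite relational language defines a dividing line, separating the theories that code the class from those that do not. We prove that binary classes define exactly three such lines: the trivial one, stability and NIP. We also prove that strong amalgamation classes of arity five define continuum many, among them a copy of the power set of ω ordered by inclusion. The first result proves one conjecture of Walsberg, and the second refutes another.

## 1. Introduction

Call a structure *finitely homogeneous* if it is countably infinite and homogeneous in a finite relational language. For such structures, write $M\lesssim N$ if there is an injection $\tau:M\to N^n$ under which each basic relation of $M$ is the preimage of a relation definable in $N$ with parameters. This is Walsberg's *trace definability* [W2]. Mutual trace definability is *trace equivalence*.

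On limits of strong amalgamation classes, $\lesssim$ is the quasi-order of Guingona and Parnes [GP, §5], which builds on work of Guingona and Hill [GH]. Its equivalence classes correspond exactly to the dividing lines $\mathcal C_{\mathbf K}$, where $\mathcal C_{\mathbf K}$ is the class of theories admitting a $\mathbf K$-configuration.

**Previous results.** The pure set, $(\mathbb Q,<)$ and the generic $k$-uniform hypergraphs form a strictly increasing chain. Guingona and Parnes [GP, §7] asked whether $\lesssim$ is linear, and whether anything lies between the first two members of this chain.

- Meir, Papadopoulos and Touchard [MPT] found an incomparable pair, using a ternary class.
- Bodor showed that stable finitely homogeneous structures are trace equivalent to the pure set, as reported in [W2].
- Walsberg [W1, W2] settled the binary structures that are stable or have the independence property. Using work of Onshuus and Simon [OS], he showed that there are at most countably many binary classes.

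Walsberg [W2, Conjecture 2.11] conjectured that:

1. there are only countably many finitely homogeneous structures up to trace equivalence;
2. there are exactly three binary ones.

The "Strong Conjecture" of [W1] predicts finitely many classes in each arity. We decide all three statements.

**Theorem A.** *Every NIP finitely homogeneous structure of arity at most two is trace definable in $(\mathbb Q,<)$. Consequently, every finitely homogeneous structure of arity at most two is trace equivalent to exactly one of the pure set, $(\mathbb Q,<)$ and the random graph.*

**Theorem B.** *In one finite language of arity five there are strong amalgamation classes with limits $M_S$, for $S\subseteq\omega$, such that*
$$M_S\lesssim M_T\iff S\subseteq T.$$
*In one finite language of arity four there is an infinite strictly increasing chain of strong amalgamation classes.*

So there are exactly $2^{\aleph_0}$ dividing lines $\mathcal C_{\mathbf K}$. They include an antichain of size $2^{\aleph_0}$ and a copy of every countable partial order. We do not determine the number of classes in arity three or four.

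**Methods.** For Theorem A (Sections 2–5) we glue definable linear orders into a one-dimensional manifold. We then show that the type of a pair is determined by equalities between imaginaries, comparisons in this manifold, and a bounded amount of information about each entry. Section 3 gives short proofs of variants of results from [S2] and [OS]. Proposition 4.1 adapts an idea from [S1]. Proposition 5.2 is modelled on Goode's work on trivial stable theories [Go].

For Theorem B (Sections 6–7) we forbid hypergraphs in the manner of Henson [He]. A trace definition can usually evade such restrictions by making several copies of each vertex. We prevent this with a tree construction.

## 2. Conventions for Theorem A

In Sections 2–5, $M$ is NIP and finitely homogeneous of arity at most two, and $G=\operatorname{Aut}(M)$. We work in $M^{eq}$, and call tuples from $M$ *real*. *Binarity* means that the type of a real tuple is determined by the types of its pairs.

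A *base* is the algebraic closure of a finite set. It is *real* if that set can be chosen in $M$. Naming a base $B$ preserves ω-categoricity. Hence types over $B$ are orbits of the pointwise stabilizer $G_B$, and $G_B$-invariant subsets of a sort are $B$-definable.

An object on which $G$ acts is *definable* if its stabilizer is open. We identify such an object with an imaginary having the same stabilizer.

We use the Cherlin–Hrushovski rank $\operatorname{rk}$, which is finite in binary structures [S2, Lemma 7.1]. Its basic properties are as follows [S2, §2.4].

- Rank zero means algebraic, and $\operatorname{rk}(ab/B)=\operatorname{rk}(a/Bb)+\operatorname{rk}(b/B)$.
- The rank of a finite union is the maximum of the ranks. A type has extensions of the same rank over larger parameter sets.
- A set containing infinitely many disjoint, uniformly definable sets of rank at least $n$ has rank greater than $n$.
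- A type of rank $n>0$ has an extension of rank $n-1$.

Write $a\perp_B b$ if $\operatorname{rk}(a/Bb)=\operatorname{rk}(a/B)$. This independence relation satisfies symmetry, transitivity and extension, and it implies $\operatorname{acl}(Ba)\cap\operatorname{acl}(Bb)=\operatorname{acl}(B)$. We need two consequences.

**(F1)** If $a_1,\dots,a_n$ are independent over $B$ and $n>\operatorname{rk}(b/B)$, then $b\perp_B a_i$ for some $i$.

Indeed, $b\perp_{Ba_{<i}}a_i$ for some $i$, and transitivity applies.

**(F2)** For finite real $B,c,x$, there are finite real sets $B=D_0\subseteq\dots\subseteq D_n$ such that $c\in\operatorname{acl}(D_n)$, $x\perp_{Bc}D_n$, and $\operatorname{rk}(x/D_i)$ drops by at most one at each step.

To see this, lower the rank of $c$ one step at a time, replacing imaginary parameters by independently chosen real representatives. Then move the chain to be independent from $x$ over $Bc$. Now $\operatorname{rk}(xc/D_i)$ drops by exactly one at each step, and additivity gives the claim.

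## 3. The manifold of definable orders

An action is *minimal* if all its orbits are dense. A *chart* is a definable dense linear order $L$ without endpoints whose stabilizer acts minimally on the Dedekind completion $\hat L\cong\mathbb R$.

If $L$ is defined over a base $B$, then every $G_B$-invariant closed subset of $\hat L$ is definable. This is because it is determined by which intervals with endpoints in $L$ it meets.

**Lemma 3.1.** *Let $L$ be a chart. Let $H$ be its stabilizer, or a group $G_B$ that preserves $L$ and is minimal on $\hat L$.*

(a) *$H$ can move any compact interval into any nonempty open interval.*

(b) *If $X\subseteq L$ is an $H$-orbit, then $\operatorname{rk}(X\cap(s,t))=\operatorname{rk}X$ for all $s<t$ in $L$.*

(c) *Every definable closed subset of $\hat L$ has finite boundary.*

(d) *A definable homeomorphism between open intervals of $\hat L$ is an identity map.*

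*Proof.* (a) Fix $s<t$ in $L$ and put $h(y)=\sup\{gt:g\in H,\ gs<y\}$. This function is monotone and equivariant, and $h(y)>y$ by minimality. If it were always finite, $H_s$ would fix the infinitely many points $h^n(s)$. But $H_s$ has finitely many orbits on $L$. So $h(y)=\infty$ for some $y$, and hence for all $y$. Thus every compact interval lies in a translate of $(s,t)$.

(b) The middle one of three independent elements of $X$ shows that some bounded interval has full rank. Apply (a).

(c) By (b), the complement has only finitely many components.

(d) A *copy* of a compact interval is its image under a definable homeomorphism. No interval has a copy inside its own interior. Otherwise, iterating the homeomorphism on an endpoint would give infinitely many points fixed by one open subgroup.

Suppose (d) fails. Then some interval with endpoints in $L$ has two disjoint copies, and by (a) such a configuration occurs inside every interval. Iterating, for each $n$ some interval with endpoints in $L$ has $n$ disjoint copies. There are finitely many orbits of such intervals, so a single interval $U$ works for all $n$.

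Choose a base $B$ over which $L$ and $U$ are defined. The group $G_B$ fixes finitely many points of $\hat L$, and by (c) it is minimal on each complementary interval. Some copy $U'$ of $U$ lies in one of these intervals. By (a), some $g\in G_B$ maps $U'$ into its interior. But $gU'$ is a copy of $gU=U$, hence of $U'$, a contradiction. ∎

Take the disjoint union of the spaces $\hat L$ over all charts. Identify two points if a definable homeomorphism between open intervals sends one to the other, and call the quotient $\mathbb W$. By (d), each $\hat L$ is an open subspace of $\mathbb W$. The space $\mathbb W$ is second countable, and $G$ acts on it by homeomorphisms.

**Lemma 3.2.** *$\mathbb W$ is Hausdorff. Hence each of its components is a line or a circle.*

*Proof.* Suppose that distinct points $z\in\hat L$ and $z'\in\hat L'$ cannot be separated. The set $\hat L\cap\hat L'$ has finitely many components. So, after reversing orders if necessary, one component has right endpoint $z$ in $\hat L$ and right endpoint $z'$ in $\hat L'$.

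Let $\mathcal F$ be the definable set of conjugates of $L$ and $L'$. If $S$ is a compact interval with definable endpoints in a member of $\mathcal F$, put
$$\mathcal F_S=\{L_1\in\mathcal F:S\subseteq\hat L_1\}.$$
Choose $S=[w,t]\subseteq\hat L_0$, with $L_0\in\mathcal F$, so that $\operatorname{rk}\mathcal F_S$ is least. For $L_1\in\mathcal F_S$, let $\beta(L_1)\in\hat L_0\cup\{\infty\}$ be the right endpoint of the component of $\hat L_0\cap\hat L_1$ containing $S$.

By Lemma 3.1(a), there are arbitrarily large $u\in\hat L_0$ for which some member of $\mathcal F$ has a compact interval $S'=[w,u)\cup\{u'\}$, with $u'\ne u$ definable. A chart containing $S'$ cannot contain $u$. So $\beta$ has constant value $u$ on $\mathcal F_{S'}\subseteq\mathcal F_S$. Infinitely many fibres of $\beta$ therefore have rank at least $\operatorname{rk}\mathcal F_S$, which is impossible. ∎

Every component $K$ of $\mathbb W$ is definable, since its stabilizer contains the stabilizers of its charts. If $K$ is a line, its orientation-preserving stabilizer has open orbit closures and so is minimal. The orbit of a definable point is then a chart with completion $K$. If $K$ is a circle, it is covered by finitely many charts.

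Now let $B$ be a base with $K\in B$. In both cases, $K\cap B$ is finite and closed $G_B$-invariant subsets of $K$ have finite boundary. Unless $K$ is a circle disjoint from $B$, the components of $K\setminus B$ are open intervals. We call these the *$B$-intervals*.

The finitely many oriented $B$-intervals in $K$ are algebraic over $B$, so $G_B$ preserves each of them. It acts minimally on each, because boundary points of closed invariant sets are fixed. In particular, each $B$-interval is the completion of a chart. Lemma 3.1(b) gives:

**(F3)** Every nonempty open subset of a $B$-interval contains a definable point that is independent over $B$ from any given tuple.

Let $x_1,\dots,x_k$ be distinct points of $B$-intervals. Their *cell* over $B$ is the set of tuples $\bar y$ such that each $y_i$ lies in the same $B$-interval as $x_i$, and the order within each interval is the same as for $\bar x$.

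**Lemma 3.3 (density).** *$G_B$ is minimal on every cell. Moreover, suppose $\bar x\in\operatorname{acl}(Ba)$, $U$ is a nonempty open subset of the cell of $\bar x$, and $D$ is finite. Then some $g\in G_B$ satisfies $g\bar x\in U$ and $ga\perp_B D$.*

*Proof.* First let $J_1,\dots,J_k$ be distinct $B$-intervals, with $k\ge2$. Let $Z\subseteq\prod J_i$ be nonempty, closed and invariant. For a box $P=\prod_{i\ge2}[s_i,t_i]$, let $Z[P]$ be the projection of $Z\cap(J_1\times P)$ to $J_1$. This is a closed set.

Suppose the endpoints of $P$ are definable and independent over $B$. We claim that $Z[P]$ has no boundary point in $J_1$. Let $x$ be one. Since $x\notin B$, independence gives an endpoint $t$ such that $x\notin B'$, where $B'$ is the base generated by $B$ and the other endpoints. Let $I\ni x$ and $T\ni t$ be $B'$-intervals.

As $t$ ranges over its $G_{B'}$-orbit, the sets $Z[P]\cap I$ vary monotonically and are all conjugate. Their least boundary points therefore define a monotone equivariant map into $I$. Its image is dense, so it extends to a continuous surjection $T\to I$. If the extension were constant on an interval, it would be constant by Lemma 3.1(a). So it is a definable homeomorphism between disjoint intervals of $\mathbb W$, contrary to the definition of $\mathbb W$.

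Thus $Z[P]$ is empty or equal to $J_1$. Using (F3), shrink $P$ around the last $k-1$ entries of a point of $Z$. This shows that its first entry can be changed arbitrarily within $Z$. The same holds for each entry, so $Z=\prod J_i$.

Now let $\bar y$ be any point of a cell. By (F3), we can enlarge $B$ to a base $B'$ so that the $y_i$ lie in distinct $B'$-intervals. The orbit closure of $\bar y$ therefore contains a neighbourhood of $\bar y$. Cells are connected, so minimality follows.

For the last assertion, use (F3) to surround the $x_i$ by disjoint compact intervals whose tuple of endpoints $\bar d$ is independent from $a$. By minimality on the cell of $\bar d$, some $g\in G_B$ moves the product of these intervals into $U$. Then move $ga$ over $\operatorname{acl}(B,g\bar d)$ to be independent from $D$. ∎

For a real tuple $a$, let $\operatorname{co}(a/B)$ be the set of points of $\mathbb W$ that lie in $\operatorname{acl}(Ba)\setminus B$ and whose component belongs to $B$. These are the *coordinates* of $a$ over $B$.

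Each $B$-interval contains finitely many coordinates of $a$, and these are linearly ordered. So each of them is the value at $a$ of a $B$-definable function. When $a\equiv_B a'$, we can therefore speak of *corresponding* coordinates in $B$-intervals.

**Lemma 3.4.**

(a) *$|\operatorname{co}(a/B)|$ is bounded in terms of the length of $a$.*

(b) *If $B\subseteq C$ are bases and $a\perp_B C$, then $\operatorname{co}(a/C)=\operatorname{co}(a/B)$.*

(c) *If $a\perp_B b$, then $\operatorname{co}(ab/B)$ is the disjoint union of $\operatorname{co}(a/B)$ and $\operatorname{co}(b/B)$.*

*Proof.* (a) By quantifier elimination and the Sauer–Shelah lemma, there is $d$ such that there are $O(n^d)$ types of $|a|$-tuples over any $n$ real elements.

Take $k$ coordinates. After enlarging $B$ independently from $a$, they all lie in $B$-intervals. Near each one, mark $n+1$ points of its orbit. By density, the resulting boxes distinguish $n^k$ types over a real set of size $O(n)$. So $k\le d$.

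(b) The inclusion $\supseteq$ follows from independence. For the converse, enlarge $C$ independently from $a$ so that $|\operatorname{co}(a/C)|$ is as large as possible. Let $C'$ be conjugate to $C$, and independent from $C$, over $\operatorname{acl}(Ba)$. Then $a\perp_B CC'$, so maximality gives
$$\operatorname{co}(a/C)=\operatorname{co}(a/\operatorname{acl}(CC'))=\operatorname{co}(a/C').$$
These points lie in $\operatorname{acl}(Ca)\cap\operatorname{acl}(C'a)=\operatorname{acl}(Ba)$. Their components lie in $\operatorname{acl}(Ba)\cap C=B$.

(c) Apply (b) with $C=\operatorname{acl}(Bb)$. ∎

## 4. Types of independent tuples

**Proposition 4.1.** *Let $C$ be a real base, and let $a,a',b$ be real tuples with $a\equiv_C a'$, $a\perp_C b$ and $a'\perp_C b$. Suppose no component of $\mathbb W\setminus C$ meets both $\operatorname{co}(a/C)$ and $\operatorname{co}(b/C)$. Then $a\equiv_{\operatorname{acl}(Cb)}a'$.*

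*Proof.* Write $C=\operatorname{acl}(C_0)$ with $C_0$ finite and real. Suppose $\varphi(a,e)\wedge\neg\varphi(a',e)$ for some $e\in\operatorname{acl}(Cb)$. Let $P,Q,R$ be the types of $a,b,e$ over $C$. We work at first in a saturated extension of $M$.

**Step 1: an indiscernible sequence is cut.** Choose $e'$ with $ae'\equiv_C a'e$ and $e'\perp_{Ca}e$. Then $a\perp_C ee'$. By extension, Ramsey's theorem and compactness, there is an infinite sequence $I$ in $\operatorname{tp}(a/Cee')$ that is independent and indiscernible over $C$. Let $\sigma$ be the type of its increasing pairs.

A *chain* is a sequence in $P$ whose increasing pairs have type $\sigma$. By binarity, chains of the same order type have the same type over $C_0$. So chains are independent over $C$, and infinite chains are indiscernible over $C$. Say that $y$ *reads* $\rho$ on $J$ if $\operatorname{tp}(x,y)=\rho$ for all $x\in J$.

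We claim that some $y\in Q$ reads different types on the two infinite blocks of some chain $I_0+I_1$.

Suppose not. Given $e''\in R$, choose $y\in Q$ with $e''\in\operatorname{acl}(Cy)$. In any chain $I_0+I_1$ we can thin both infinite blocks so that $y$ reads one type throughout. By binarity, the thinned chain is indiscernible over $C_0y$, and hence over $e''$.

By compactness there is therefore $n$ such that, for every $e''\in R$, one truth value of $\varphi(x,e'')$ occurs fewer than $n$ times on $I$. Consider the set of $e''\in R$ for which $\varphi$ holds on a majority of $2n-1$ given terms of $I$. It does not depend on the chosen terms, so by independence it is $C$-definable. It contains $e$ but not $e'$, a contradiction.

**Step 2: a quasi-order of finite width.** By NIP, choose a chain $I^*=I_0+\dots+I_k$ with infinite blocks, and with $k\ge1$ maximal, such that some element of $Q$ reads $\rho_j$ on $I_j$, where $\rho_j\ne\rho_{j+1}$. We may assume that each block has order type $\mathbb Q$.

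For nonempty $F\subseteq I^*$, let $Q_F$ consist of the $y\in Q$ that read $\rho_j$ on $F\cap I_j$ for every $j$. An *$F$-filler* is a sequence $J$ such that $(F\cap I_0)+J+(F\setminus I_0)$ is a chain.

For $y,y'\in Q_F$, write $y\lhd y'$ if, on some infinite $F$-filler, $y$ reads $\rho_1$ and $y'$ reads another type. Put $y\le y'$ if $y'\lhd y$ fails. This is a quasi-order, because a filler can be thinned so that any third element reads one type on it.

Take $F=I^*$, and let $y_1,\dots,y_n\in Q_F$ be pairwise incomparable. Call a flag
$$\emptyset=S_0\subsetneq\dots\subsetneq S_m=\{1,\dots,n\}$$
*realized* if there is a filler $J_1+\dots+J_{m-1}$ with infinite blocks such that $y_i$ reads $\rho_1$ on $J_l$ when $i\in S_l$, and $\rho_0$ otherwise. The flag with $m=1$ is realized.

Consider a realized flag and distinct $i,j\in S_{l+1}\setminus S_l$. Mark the gap after $J_l$ in the enlarged chain, with $J_0=I_0$. By binarity, each finite part of this chain has the same type over $C_0y_iy_j$ as a finite part of $I^*$, with the marked gap corresponding to the gap after $I_0$.

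Since $y_i\lhd y_j$, compactness lets us insert an infinite block in the marked gap on which $y_i$ reads $\rho_1$ and $y_j$ reads another type. The new terms lie in $P$ by indiscernibility over $C_0$. Thin the block so that every $y_h$ reads one type on it. By maximality of $k$, we obtain a realized refinement of the flag by a set containing $i$ but not $j$.

Hence some maximal flag is realized. By deleting a block and refining again, we can perform any adjacent transposition. So all maximal flags are realized, and the formula $\rho_1$ shatters $\{y_1,\dots,y_n\}$. NIP bounds $n$.

By compactness, there is a finite $F$ for which $(Q_F,\le)$ has finite width. Fix this $F$. By ω-categoricity, also fix $m$ such that fillers of length $m$ suffice to witness $\lhd$.

**Step 3: a chart.** For each finite $F'\subseteq I^*$, some element of $Q_{F'}$ is independent from $F'$ over $C$. To see this, apply (F1) to an element of $Q_{I^*}$ and many disjoint copies of $F'$ in the same blocks, and use indiscernibility.

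Take blocks $J_1<\dots<J_n$ of length $m$ in $I_0$, to the right of $F\cap I_0$. By the previous paragraph and indiscernibility, for each $l$ some element of $Q_F$ independent from $F$ reads $\rho_0$ on $J_1,\dots,J_l$ and $\rho_1$ on the remaining blocks. These $n$ elements are pairwise inequivalent under $\le$.

So some type $Q_1\subseteq Q_F$ over $C_1=\operatorname{acl}(CF)$ has rank $\operatorname{rk}Q$ and meets infinitely many equivalence classes. From now on only finite tuples are needed, so we may work in $M$.

Choose a largest $C_1$-independent antichain $y_1,\dots,y_r$ in $Q_1$. Put $C_2=\operatorname{acl}(C_1y_1\dots y_{r-1})$ and $Q_2=\operatorname{tp}(y_r/C_2)$. Two $C_2$-independent elements of $Q_2$ are comparable by maximality. They are inequivalent because their classes are not algebraic over $C_1$.

On $Q_2$, put $y\prec y'$ if $\{z\in Q_2:y<z<y'\}$ has full rank. This implies $y<y'$. Three independent elements show that $\prec$ is nonempty. If $y\prec y''$, then for any $y'$ we have $y\prec y'$ or $y'\prec y''$: compare $y'$ with an element of the interval that is independent from $yy'y''$. Thus $\prec$ is the strict part of a nontrivial linear quasi-order.

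Factor the associated linear order by a maximal proper $C_2$-definable convex equivalence relation. This gives a surjection $\pi:Q_2\to L$ such that
$$\pi(y)<\pi(y')\ \Longrightarrow\ y<y'.$$
The group $G_{C_2}$ is transitive on $L$, so $L$ has no endpoints. It is dense, since a successor function would contradict ω-categoricity. A nonempty invariant open subset of $\hat L$ contains $L$, and its components induce a convex equivalence relation with infinite classes. By maximality that open set is $\hat L$. So $G_{C_2}$ is minimal on $\hat L$, and $L$ is a chart.

**Step 4: both types have a coordinate in $\hat L$.** Take $y,y'\in Q_2$ with $\pi(y)<\pi(y')$. Then $y\lhd y'$. By (F1), this is witnessed by a filler $\bar a=(a_1,\dots,a_m)$ with $\bar a\perp_C C_2$.

Let $X$ be the set of $z\in Q_2$ that read $\rho_1$ on $\bar a$. It contains $y$. Each $z\in X$ satisfies $z\lhd y'$, so $\pi(z)\le\pi(y')$. Therefore $x=\sup\pi(X)$ exists in $\hat L$, and $x\in\operatorname{acl}(C_2\bar a)\setminus C_2$.

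Let $i$ be least with $x\in\operatorname{acl}(C_2a_1\dots a_i)$. Lemma 3.4(b) gives $x\in\operatorname{co}(a_i/C)$ and $\pi(y)\in\operatorname{co}(y/C)$. Both points lie in the component of $\mathbb W\setminus C$ containing $\hat L$. This component is $G_C$-invariant, so it also contains coordinates of $a$ and of $b$, a contradiction. ∎

**Proposition 4.2.** *Let $B$ be a real base, and let $a,a',b$ be real tuples with $a\equiv_B a'$, $a\perp_B b$ and $a'\perp_B b$. Suppose all coordinates of $a$ lie in $B$-intervals, and no coordinate of $b$ lies between corresponding coordinates of $a$ and $a'$. Then $\operatorname{tp}(ab)=\operatorname{tp}(a'b)$.*

*Proof.* Coordinates and independence are over $B$ unless stated otherwise. We use Lemma 3.4 throughout.

Let $\mathcal K$ be the set of $B$-intervals containing coordinates of $a$. A *probe* is a real tuple all of whose coordinates lie in these intervals. For a real tuple $d$, let $\operatorname{hull}(d)$ be the union, over $K\in\mathcal K$, of the convex hulls of $\operatorname{co}(d/B)\cap K$.

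**Claim.** *Suppose $d\equiv_B d'$ are independent real tuples, and $t$ is a probe independent from $dd'$ with no coordinate in $\operatorname{hull}(dd')$. Then $d\equiv_{\operatorname{acl}(Bt)}d'$.*

Fix a type $R$ over $B$. For independent $d,d'\in R$, write $d\sim d'$ if the conclusion holds for every such $t$. This relation is symmetric and $G_B$-invariant.

Say that a probe $c$ *encloses* a tuple if it is independent from the tuple, has no coordinate in its hull, and has coordinates on both sides of the hull in each $K$ that the hull meets. Every real tuple has an enclosing probe: apply density to two independent conjugates of $a$.

We first show:

$(*)$ If $d\perp_B d'$, $c$ encloses $dd'$, and $d\equiv_{\operatorname{acl}(Bc)}d'$, then $d\sim d'$.

Given $t$, use density over $\operatorname{acl}(Bdd')$ to move $c$. We make it independent from $dd't$, with its coordinates separating the hull from the coordinates of $t$. Proposition 4.1 over $\operatorname{acl}(Bc)$ then proves $(*)$.

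There is at least one pair $d\sim d'$. Take $c$ enclosing $d$, take an independent conjugate $d'$ of $d$ over $\operatorname{acl}(Bc)$, and apply $(*)$. Also, $\sim$ is transitive on independent triples, by $(*)$ applied to a probe enclosing the triple.

Put $X_d=\{d'':d\sim d''\}$. The condition that $X_d\triangle X_{d'}$ is empty or has rank less than $\operatorname{rk}R$ is a $B$-definable equivalence relation on $R$. It holds whenever $d\sim d'$. The class of such a pair lies in $\operatorname{acl}(Bd)\cap\operatorname{acl}(Bd')=B$, so there is only one class.

Given any independent $d,d'\in R$, choose $d''\in X_d$ independent from $dd'$. Then $d''\in X_{d'}$, so $d\sim d'$. This proves the Claim.

We prove the proposition by induction on the number of pairs in $\operatorname{co}(a/B)\times\operatorname{co}(b/B)$ lying in a common $B$-interval. If there are none, apply Proposition 4.1. Otherwise fix such a pair $x,y\in K$.

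Take $c\equiv_B a$. Extend $c$ to a real tuple $d$ such that types of $|a|$-tuples over $d$ determine their types over $\operatorname{acl}(Bc)$. This is possible because the latter types form a finite definable partition.

By density, move $d$, together with $c$, so that:

- $d$ is independent from $ab$;
- $\operatorname{hull}(d)$ contains no coordinate of $a$;
- the coordinates of $d$ in $K$ lie between $x$ and $y$.

Next use density over $\operatorname{acl}(Bb)$ to move $a'$, which preserves $\operatorname{tp}(a'b)$. Make $a'$ independent from $bd$, with coordinates so close to those of $a$ that they have the same positions relative to the coordinates of $d$.

Choose $d'$ with $ad'\equiv_B a'd$ and $d'\perp_B ad$. The probe $a$ has no coordinate in $\operatorname{hull}(dd')$. By the Claim,
$$\operatorname{tp}(ad)=\operatorname{tp}(ad')=\operatorname{tp}(a'd).$$
Hence $a\equiv_{\operatorname{acl}(Bc)}a'$. All the hypotheses now hold over $\operatorname{acl}(Bc)$, and a coordinate of $c$ separates $x$ from $y$. The inductive hypothesis applies. ∎

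## 5. Proof of Theorem A

**Proposition 5.1.** *Let $B,a,b,c$ be finite and real, with $a\perp_B b$.*

(a) *If also $a\perp_B c$, then $a\perp_B bc$.*

(b) *In all cases, $a\perp_{Bc}b$.*

*Proof.* (a) Enlarge $B$ independently from $abc$ so that all coordinates of $a$ lie in $\operatorname{acl}(B)$-intervals. They are distinct from the coordinates of $b$ and from those of $c$. By density, choose $a'\equiv_{\operatorname{acl}(B)}a$ with $a'\perp_B bc$ and with coordinates sufficiently close to those of $a$. Proposition 4.2 gives $a'b\equiv ab$ and $a'c\equiv ac$. By binarity, $a'\equiv_{Bbc}a$.

(b) Apply (F2) with $x=ab$. We show inductively that $a\perp_{D_i}b$. At each step, $\operatorname{rk}(ab/D_i)$ drops by at most one. If it drops, then by (a) so does $\operatorname{rk}(a/D_i)+\operatorname{rk}(b/D_i)$. The sum never increases and is never smaller than $\operatorname{rk}(ab/D_i)$, so equality persists. Finally, the ranks of $a$, $b$ and $ab$ over $D_n$ equal their ranks over $Bc$. ∎

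**Proposition 5.2.** *For all $a,b\in M$ there is $e\in\operatorname{acl}(a)\cap\operatorname{acl}(b)$ with $a\perp_e b$.*

*Proof.* For real tuples $u,v$, write $u\sqsubseteq v$ if $a\perp_v u$. By Proposition 5.1(b) and transitivity, this is a quasi-order. Let $[v]$ be the set of tuples of the same length that are equivalent to $v$. It is definable over $av$.

We claim that $[v]\in\operatorname{acl}(a)$ for every $v$. Equivalently, all conjugates of $v$ over $\operatorname{acl}(a)$ are equivalent to $v$. This property depends only on the equivalence class of $v$. By (F2), we may therefore assume that $v$ contains a tuple $u$ with
$$[u]\in\operatorname{acl}(a),\qquad \operatorname{rk}(a/v)=\operatorname{rk}(a/u)-1.$$

Take independent conjugates $v_1,v_2,\dots$ of $v$ over $\operatorname{acl}(au)$. By (F1), they are not independent over $u$. By Proposition 5.1(a), two of them, say $v_1$ and $v_2$, are dependent over $u$. Then
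$$\operatorname{rk}(v_2/v_1)\le\operatorname{rk}(v_2/u)-1=\operatorname{rk}(v_2/au)=\operatorname{rk}(v_2/av_1).$$
So $v_2\sqsubseteq v_1$, and symmetrically $v_1\sqsubseteq v_2$. Their common class lies in $\operatorname{acl}(av_1)\cap\operatorname{acl}(av_2)=\operatorname{acl}(au)$. Hence $[v]\in\operatorname{acl}(au)$.

Now choose $u'\equiv_{\operatorname{acl}(a)}u$ with $u'\perp_a v$. Then $u'$ is equivalent to $u$, and $u'v$ is equivalent to $v$. The same argument, applied to $u'\subseteq u'v$, gives
$$[v]\in\operatorname{acl}(au')\cap\operatorname{acl}(av)=\operatorname{acl}(a).$$
This proves the claim.

Let $e$ be the code of $Y=\{u\in M^2:a\perp_u b\}$. Since $Y=\{u\in M^2:b\sqsubseteq u\}$, the claim gives $e\in\operatorname{acl}(a)$. By symmetry, $e\in\operatorname{acl}(b)$.

Choose $u\equiv_e ab$ with $u\perp_e ab$. Since $ab\in Y$, we have $u\in Y$. Also $e$ is definable over $u$. Thus $a\perp_u b$ implies $a\perp_e b$. ∎

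*Proof of Theorem A.* There are finitely many 2-types. So the imaginaries in Proposition 5.2 can be taken from finitely many orbits, with representatives $e_1,\dots,e_s$. Let $\mathcal E(a)$ be the set of members of these orbits in $\operatorname{acl}(a)$. Its size is bounded independently of $a$.

For $e\in\mathcal E(a)\cap\mathcal E(b)$, additivity gives
$$\operatorname{rk}(a/e)+\operatorname{rk}(b/e)-\operatorname{rk}(ab/e)=\operatorname{rk}(a)+\operatorname{rk}(b)-\operatorname{rk}(ab)-\operatorname{rk}(e).$$
This quantity is nonnegative, and it vanishes for some such $e$. Hence $a\perp_e b$ whenever $e$ has maximal rank in $\mathcal E(a)\cap\mathcal E(b)$.

For each $i$, choose a real base $B_i\ni e_i$ such that every $a\in M$ with $a\perp_{e_i}B_i$ has all its coordinates in $B_i$-intervals. To do this, start with any real base containing $e_i$. Enlarge it to contain a point of each of the finitely many components in which elements of $M$ have coordinates, and use Lemma 3.4(b). Identify the finitely many relevant $B_i$-intervals with disjoint real intervals.

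Let $A\subseteq M$ be finite. Give the elements of $\bigcup_{a\in A}\mathcal E(a)$ distinct real numbers as names. For each such element $e$, choose $g_e\in G$ with $g_ee=e_i$ for the appropriate $i$, and with $g_eA\perp_{e_i}B_i$. Label $a\in A$ by listing, for each $e\in\mathcal E(a)$:

- the name of $e$ and the index $i$;
- the type of $g_ea$ over $B_i$;
- the coordinates of $g_ea$ over $B_i$, in increasing order.

The indices and types range over a fixed finite set, so they can be coded by equality patterns. The labels are thus real-number tuples of a length independent of $A$.

The order type of the labels of $a$ and $b$ identifies a common entry $e$ of maximal rank. The elements $g_ea$ and $g_eb$ are independent over $B_i$. The order type also gives their types over $B_i$ and the interleaving of their coordinates. By Proposition 4.2, these data determine $\operatorname{tp}(ab)$, by a rule that does not depend on $A$. Compactness gives $M\lesssim(\mathbb Q,<)$.

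If $M$ is stable, there are no charts and the labels use only equality. So $M$ is trace equivalent to the pure set. If $M$ is unstable and NIP, it trace defines $(\mathbb Q,<)$ and so is equivalent to it. A binary finitely homogeneous structure with the independence property is trace equivalent to the random graph [W2, discussion of Conjecture 2.11]. The three cases are distinct because trace definability preserves stability and NIP. ∎

## 6. The construction for Theorem B

Fix $k\ge2$. Call a class $\mathcal H$ of finite $k$-uniform hypergraphs *admissible* if it contains all $k$-partite hypergraphs and is closed under isomorphism, induced subhypergraphs and free amalgamation. Let $\overline{\mathcal H}$ be the class of complements of members of $\mathcal H$.

A *tree* on a finite set $A$ is a family of nonempty subsets, any two nested or disjoint, that contains $A$ and all singletons. Its *nodes* are its non-singleton members. The *children* of a node are the maximal members properly contained in it. A *cone* is a child of a node, and its *siblings* are the other children of that node. The tree is *binary* if every node has two children.

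Write $a\wedge b$ for the least member containing $a$ and $b$. For $a\ne b$, write $[a]_b$ for the child of $a\wedge b$ containing $a$. This notation identifies the nodes and cones of a restricted tree with nodes and cones of the original tree.

A member of $\mathbf K_{\mathcal H}$ consists of:

1. a finite set with a tree, called the *outer tree*;
2. for each cone $c$ of the outer tree, an arbitrary binary tree $T_c$ on the set $c$, with meet written $\wedge_c$;
3. for each such $c$ and each node $v$ of $T_c$, a hypergraph $H_{c,v}\in\mathcal H$ whose vertices are the siblings of $c$.

We encode this by three relations:

- $C(p;r,s)$ holds if $p\notin r\wedge s$.
- $D(p;r,s,t)$ holds if $r,s,t$ lie in the same cone $c=[r]_p$ and $r\notin s\wedge_c t$.
- $E(p_1,\dots,p_k;r,s)$ holds if $r\ne s$ lie in a cone $c$ and the $p_i$ lie in distinct siblings of $c$ that form an edge of $H_{c,\,r\wedge_c s}$.

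The language has arity $k+2$, and the class is hereditary.

**Lemma 6.1.** *If $\mathcal H$ is admissible, then $\mathbf K_{\mathcal H}$ has strong amalgamation.*

*Proof.* It suffices to amalgamate $A\cup\{p\}$ and $A\cup\{q\}$, with $A$ nonempty, keeping $p\ne q$.

A point is added to a tree either as a new child of an existing node, or by creating a new parent for an existing member. Perform both additions to the outer tree. If both create a parent for the same member, nest the two new nodes. Then $\{p,q\}$ is not a node, and a node or cone that comes from both sides comes from $A$.

For a cone $c$ coming from $A$, amalgamate the two binary trees in the same way. For any other cone, extend its prescribed binary tree arbitrarily.

A pair $(c,v)$ that comes from both sides now comes from $A$. Its two hypergraphs agree on their common vertices, which are the siblings meeting $A$. Take their free amalgam. For all other pairs, add any missing vertices as isolated vertices. ∎

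Let $M_{\mathcal H}$ be the Fraïssé limit. We keep the notation $a\wedge b$ and $[a]_b$ for its nodes and cones.

For a point $p$, the cones $[r]_p$ partition the remaining points. Their binary trees form the *forest seen from $p$*. Write $r\wedge^p s$ for the node at which distinct points $r,s$ meet in this forest, when they lie in the same cone. We use the following facts.

- $D(p;\cdot)$ depends only on this forest.
- For each $l$, $E(\bar p;r,s)$ depends only on $\bar p$ and $r\wedge^{p_l}s$. It is false if this meet is undefined.
- A tree or forest on $m$ points has fewer than $m$ nodes and $O(m)$ one-point extensions. There are $2^{O(m\log m)}$ trees or forests on $m$ labelled points.

**Theorem 6.2.** *Let $\mathcal H,\mathcal H'$ be admissible. If $M_{\mathcal H}\lesssim M_{\mathcal H'}$, then $\mathcal H\subseteq\mathcal H'$ or $\overline{\mathcal H}\subseteq\mathcal H'$.*

*Proof of Theorem B from Theorem 6.2.* Take $k=3$. For $n\ge5$, let $F_n$ have vertex set $\mathbb Z_n\cup\{o\}$. Its edges are all triples in $\mathbb Z_n$ and the triples $\{o,i,i+1\}$.

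The vertex $o$ is the only vertex lying in every non-edge. So an embedding $F_m\to F_n$ fixes $o$ and embeds an $m$-cycle in an $n$-cycle. Hence $m=n$.

For $S\subseteq\omega$, let $\mathcal H_S$ consist of the hypergraphs with no induced $F_{n+5}$ for $n\notin S$. Every pair of vertices of $F_n$ lies in an edge, and $F_n$ is not tripartite. So $\mathcal H_S$ is admissible, and $F_{n+5}\in\mathcal H_S$ exactly when $n\in S$. Every $\overline{F_n}$ belongs to $\mathcal H_S$, because all its edges share a vertex.

Put $M_S=M_{\mathcal H_S}$. If $S\subseteq T$, then $M_S$ embeds in $M_T$. Conversely, if $M_S\lesssim M_T$, the two alternatives of Theorem 6.2 give $S\subseteq T$ and $T=\omega$ respectively.

For arity four, take $k=2$ and the classes of $K_m$-free graphs, $m\ge3$. Their complements include all complete graphs, so Theorem 6.2 shows that the resulting chain is strict. ∎

## 7. Proof of Theorem 6.2

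We use three standard Ramsey theorems.

- A function on increasing pairs from ω is, on some infinite subset, injective or a function of just one argument [ER].
- The linearly ordered members of a free amalgamation class in a finite relational language form a Ramsey class [NR].
- Finite binary trees, viewed as structures on their leaves with a left-to-right order, form a Ramsey class [Bo, Theorem 5.1].

Let $Z$ be the ordered set of leaves of the complete binary tree of depth $d$. Let $V$ be its set of nodes, and write $v(z,w)$ for the meet of $z<w$.

**Lemma 7.1.** *For every $q$ there is $\delta>0$ such that the following holds for all large $d$. Given functions $F_{z,w}:[q]^2\to\{0,1\}$ for $z<w$, call $\varepsilon\in\{0,1\}^V$ representable if some $f:Z\to[q]$ satisfies*
$$\varepsilon(v(z,w))=F_{z,w}(f(z),f(w))\quad\text{for all }z<w.$$
*Then the proportion of representable $\varepsilon$ is at most $e^{-\delta|Z|}$.*

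*Proof.* By the Ramsey theorem for trees, there is $d_0=d_0(q)$ such that a tree of depth $d_0$ always has a set of leaves that induces a complete tree of depth $2q$ and on which $F_{z,w}$ does not depend on $z,w$. Label the nodes of this induced tree by the parity of their depth in it.

If $f$ represented this labelling, all meets within any one colour class would have the same parity. Such a class misses one of the four grandchildren of any node that has them. Descending two levels at a time, we could eliminate all $q$ colours and reach a leaf with no colour.

So every subtree of depth $d_0$ has an unrepresentable labelling. There are $2^{d-d_0}$ disjoint such subtrees at the bottom of the tree. The representable proportion is therefore at most $(1-2^{-2^{d_0}})^{2^{d-d_0}}$. ∎

Put $M=M_{\mathcal H}$ and $M'=M_{\mathcal H'}$. Let $\tau=(\tau_1,\dots,\tau_n):M\to(M')^n$ be a trace definition, with its parameters included as constant coordinates. By quantifier elimination, the quantifier-free type of $\tau(x_1,\dots,x_k,z,w)$ determines $E(\bar x;z,w)$.

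### Step 1: exceptional nodes

The outer nodes of $M$ form a basis for a topology in which cones are open. Put
$$\mu_{ij}(x)=\tau_i(x)\wedge\tau_j(x).$$
Start with $Y=M$. For each $(i,j)$ in turn, replace $Y$ by a somewhere dense fibre of $\mu_{ij}|_Y$ if there is one. At the end, $Y$ is dense in some node $O$, and each $\mu_{ij}|_Y$ is constant or has nowhere dense fibres. Let $\mathcal U$ be the finite set of nodes of $M'$ occurring as constant values.

Choose a node $O'\subsetneq O$ and a point $o\in O\setminus O'$. For $U\in\mathcal U$ and $i,j\le n$, define
$$\nu_{U,i,j}(z,w)=(c,\ \tau_i z\wedge_c\tau_j w)$$
if $\tau_i z$ and $\tau_j w$ are distinct and lie in the same child $c$ of $U$. Otherwise give it a default value.

On $m$ points this function has at most $2m$ values, so it cannot be injective on the increasing pairs of an infinite set. By the Erdős–Rado theorem, we can choose an ordered set $Z\subseteq O'$ of size $2^d$ such that:

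$(1)$ On pairs $z<w$ from $Z$, each $\nu_{U,i,j}$ depends on only one argument.

Here $d$ is large in terms of $n$ and $k$. Regard $Z$ abstractly as the leaf set in Lemma 7.1. Put $W=\bigcup_i\tau_i(Z)$.

### Step 2: canonical realizations

Let $\mathcal R$ be the class of finite ordered sets $X$ equipped with hypergraphs $H_v\in\mathcal H$, for $v\in V$. An increasing $k$-tuple has a *pattern* $\varepsilon\in\{0,1\}^V$, recording the $H_v$ in which it is an edge.

A *realization* of $X$ is a copy of its underlying set in $Y$ such that:

- $E(\bar x;z,w)$ has truth value $\varepsilon(v(z,w))$ whenever $\bar x$ has pattern $\varepsilon$ and $z<w$ lie in $Z$;
- each $\mu_{ij}$ that is not constant on $Y$ is injective on $X$.

Every $X\in\mathcal R$ has a realization. Extend the structure on $Z\cup\{o\}$ by inserting a node $Z\cup X$ whose children are $Z$ and the singletons from $X$. Give the new cone $Z$ the complete binary tree and the hypergraphs $H_v$. Complete the remaining data arbitrarily, and embed the result in $M$ over $Z\cup\{o\}$.

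The first condition now holds. It persists when each $x\in X$ is moved within its cone $[x]_z\subseteq O$, where $z\in Z$. Choose these points successively in $Y$, avoiding finitely many nowhere dense fibres at each step. This gives the second condition.

By the Nešetřil–Rödl theorem, we may also arrange that:

$(2)$ The type of $\tau(\bar x)$ over $W$ depends only on the pattern for increasing $k$-tuples, and only on the length for shorter increasing tuples.

There are finitely many possible assignments of types in (2). By joint embedding, one assignment is attained for every $X\in\mathcal R$. From now on we use only realizations with this assignment.

Any property of the type of $\tau(\bar x)$ over $W$ is now a Boolean function $\phi$ of the pattern. Suppose $\phi(\varepsilon)\ne\phi(0)$. Given $H\in\mathcal H$, let $X(H,\varepsilon)$ have $H_v=H$ when $\varepsilon(v)=1$, and let $H_v$ be edgeless otherwise. On this structure the property defines $H$ or its complement, according to the value of $\phi(0)$. Taking $H$ to be $k$-partite gives:

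$(3)$ A property that depends on the pattern defines at least $2^{\lfloor N/k\rfloor^k}$ different relations on ordered realizations of size $N$.

### Step 3: atomic formulas

An *atom* is an atomic formula whose arguments are among the $\tau_i(x_l)$, $\tau_i(z)$ and $\tau_i(w)$. The number of atoms depends only on $n$ and $k$. For $\bar x$ of pattern $\varepsilon$ and $z<w$ in $Z$, an atom has a truth value $\alpha(\varepsilon,z,w)$.

Call the atom *tame* if this value is determined by
$$\bigl(\pi(\varepsilon),\ z,\ w,\ f(\varepsilon,z),\ g(\varepsilon,w)\bigr),$$
where $f,g$ are Boolean-valued and $\pi$ takes $O(|Z|)$ values. The implied constant may depend only on $n$ and $k$.

**Some atom is not tame.** Otherwise, combine the functions $\pi$ for all atoms. They partition $\{0,1\}^V$ into $|Z|^{O(1)}$ classes. The atoms determine $\varepsilon(v(z,w))$. So, after combining the functions $f$ and $g$, all members of a class are representable with respect to one family $F_{z,w}$, with $q$ independent of $d$. Lemma 7.1 gives $1\le|Z|^{O(1)}e^{-\delta|Z|}$, which is false for large $d$.

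We now determine which atoms can fail to be tame. An atom omitting some $x_l$ is independent of $\varepsilon$ by (2). An atom omitting $z$ or $w$ is also tame. So we need only consider atoms using each of the $k+2$ variables exactly once. These are $E$-atoms, and also $D$-atoms when $k=2$. Call the arguments after the semicolon *inner* and the others *outer*.

*Case 1: two of the $x_l$ supply inner arguments.* Then some outer argument $p$ comes from $z$ or $w$. Fix $z,w$.

On a realization of size $N$, the atom is determined by the forest seen from $p$ on $O(N)$ labelled points, together with, for an $E$-atom, a set of nodes for each choice of the other $k-2$ variables. This gives at most
$$2^{O(N\log N+N^{k-1})}=2^{o(N^k)}$$
relations. By (3), the atom is independent of $\varepsilon$, so it is tame.

*Case 2: exactly one $x_l$ supplies an inner argument $r$.* Some outer argument $p$ comes from another entry of $\bar x$. By (2), the forest seen from $p$ on $W$ is independent of $\varepsilon$.

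Let $\pi(\varepsilon)$ record the position of $r$ relative to this forest, including whether $r$ equals $p$ or a given point of $W$. It takes $O(|Z|)$ values. A $D$-atom is determined by $\pi(\varepsilon),z,w$.

For an $E$-atom, suppose the other inner argument $s$ comes from $w$; the case of $z$ is symmetric. The pair $(\pi(\varepsilon),w)$ determines which of the following holds.

- The meet $r\wedge^p s$ is undefined. The atom is then false.
- The meet equals $s_0\wedge^p s$ for a specified $s_0\in W$. Replacing $r$ by $s_0$ removes $x_l$. By (2), the value then depends only on $s_0,z,w$.
- The meet is the unique new node created by adding $r$ to the forest on $W$. The value then depends only on $\varepsilon$ and $z$.

So the atom is tame.

It follows that there is a non-tame atom of the form
$$E(\tau_{i_1}x_1,\dots,\tau_{i_k}x_k;\ \tau_i z,\tau_j w).$$

### Step 4: extracting the hypergraphs

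Fix $z<w$ for which this atom is a nonconstant function $\phi(\varepsilon)$. Put $r=\tau_i z$ and $s=\tau_j w$.

Consider the condition that $r\ne s$ lie in one cone and the $\tau_{i_l}x_l$ lie in distinct siblings of it. This depends only on the outer tree, so it defines at most $2^{O(N\log N)}$ relations on realizations of size $N$. By (3), it is independent of the pattern. The atom is sometimes true, so the condition always holds.

For each increasing tuple in a realization, the node
$$U=\tau_{i_l}(x_l)\wedge r$$
is therefore the same for all $l$. Since $k\ge2$, it does not change when one entry of the tuple changes. So $U$ is constant throughout the realization.

If the realization contains all patterns, then $U\notin\mathcal U$. Indeed, after fixing a tuple for each pattern, the value of the atom at any pair $z'<w'$ depends only on the pattern and on $\nu_{U,i,j}(z',w')$. If $U\in\mathcal U$, then (1) would make the atom tame.

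Choose $\varepsilon$ with $\phi(\varepsilon)\ne\phi(0)$, and let $H\in\mathcal H$. Realize a disjoint union of many copies of $X(H,\varepsilon)$ and one tuple of each pattern. Let $U$ be its node as above, and let $c$ be the child of $U$ containing $r$ and $s$.

Discard the first $k$ and last $k$ points. Each remaining $x$ can occupy every position in an increasing tuple of the realization. So all the points $\tau_{i_l}x$ lie in siblings of $c$.

If $\tau_{i_1}x$ and $\tau_{i_l}x$ lie in different siblings, then $\mu_{i_1i_l}(x)=U\notin\mathcal U$. This function is then not constant on $Y$, so it is injective on the realization. Hence this happens for at most one $x$ for each $l$.

Some copy of $X(H,\varepsilon)$ avoids all these exceptions. For each $x$ in that copy, all the $\tau_{i_l}x$ lie in a single sibling $c_x$ of $c$. The $c_x$ are distinct, since any two of these points begin an increasing $k$-tuple of the realization.

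The hypergraph $H_{c,\,r\wedge_c s}$ of $M'$ induces on the cones $c_x$ a copy of $H$ if $\phi(0)=0$, and a copy of $\overline H$ if $\phi(0)=1$. This induced hypergraph belongs to $\mathcal H'$. Since $\phi(0)$ does not depend on $H$, either $\mathcal H\subseteq\mathcal H'$ or $\overline{\mathcal H}\subseteq\mathcal H'$. ∎
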